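\documentclass[pra,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\usepackage{amsthm}

\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\liealg}[1]{\mathfrak{#1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Sharp Restrictions on Transversal Gate Sets in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Eastin--Knill theorem forbids universal transversal gates for error-detecting codes on finite-dimensional subsystems. The known exact counterexamples in infinite dimensions have non-normalizable code states, and normalizability has been thought to restore the theorem. Here we determine how far it does so. For two or more code blocks, we prove that transversal gates are never universal, with no assumption on dimension or energy. For a single block encoding $K$ levels, we prove that universality forces the local reduced states to have total weight $\Omega(N^{-1/(K-1)})$ beyond their $N$ largest eigenvalues. This bound is tight: we construct a normalizable code on three subsystems that attains it, corrects any single erasure exactly, and implements all of $\SU(K)$ transversally. It follows that a universal bosonic code of finite energy exists if and only if its subsystems are allowed at least $K$ modes. Exact, normalizable, universal codes also exist with arbitrarily large distance.
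\end{abstract}

\maketitle

A quantum computer must process information while keeping it encoded, and it must do so without turning one fault into many. Transversal gates are the simplest way to meet both demands. The physical subsystems are divided into parts, each containing one subsystem from every code block, and a transversal gate acts on each part separately. For a single block, it is a product of single-subsystem unitaries.

This simplicity comes at a price. Following results for stabilizer codes~\cite{Zeng07,Chen08}, Eastin and Knill~\cite{EK} proved that if a code detects every error on any one subsystem, then its transversal gates implement only finitely many logical operators up to phase, and so are not universal. Their only assumption about the subsystems is that they are finite dimensional. Later work has made the theorem quantitative for approximate codes~\cite{Faist20,Woods20,Kubica21,Zhou21,Yang22,Alexander25}, has characterized the finite-dimensional codes whose transversal group is finite~\cite{Haruna26}, and has obtained universality by using several partitions~\cite{Dua26}.

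Oscillators and rotors, however, are infinite dimensional. Hayden et al.~\cite{Hayden21} and Faist et al.~\cite{Faist20} found exact codes on such systems with continuous groups of transversal gates, but the code words are not normalizable and hence are not quantum states. The prevailing view, recorded in Ref.~\cite{Handbook}, is that this defect is unavoidable and that normalizable codes with continuous transversal symmetry can only be approximate. The reasoning is that a transversal generator is a sum of local charges, and that error detection forces each charge to have the same mean in every code state. The bounds of Ref.~\cite{Faist20} support this view when the tails of the charge distributions are suitably controlled.

In a normalizable state, though, a charge need not have a mean. It is known in probability theory that the marginal distributions of three random variables without means need not determine the mean of their sum~\cite{Simons77,ChenShepp83}. Puccetti et al.~\cite{Puccetti19} gave two explicit triples with identical marginals whose sums are identically $0$ and $1$. Their example is the starting point for our constructions. In this paper we remove the assumption of finite dimension and show that the conclusions of Eastin and Knill then separate. Non-universality on two or more blocks always holds (Theorem~\ref{thm:blocks}). On one block, finiteness of the gate group and non-universality hold under two different conditions on the local spectra (Theorem~\ref{thm:tails}). Each can fail when its condition does (Theorems~\ref{thm:codes} and~\ref{thm:distance}).

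The arguments run as follows. Transversal gates commute with the local reduced states, which makes their group compact in any dimension. Filtering a code by powers of these states deforms it into a finite-dimensional code with the same gates. For a universal product of two blocks, the information that one part holds is all or nothing, so error detection survives the deformation, which is impossible. For one block, truncating the local charges shows that the logical charge must be hidden in the tails of the local spectra. Conversely, we hide it there by passing it from each scale to the next, without end. We use standard facts about compact Lie groups and representations of $\SU(K)$, for which see Refs.~\cite{Sepanski,FultonHarris}.

We first fix the setting. A code is an isometry
\begin{align*}
  V:\set{L}\to\set{H}_1\otimes\cdots\otimes\set{H}_n\;,
\end{align*}
where $n$ is finite, the $\set{H}_j$ are arbitrary Hilbert spaces, and $K=\dim\set{L}\geq2$. All code states are thus normalizable. The code detects errors on a set of subsystems if $V^\dagger EV\propto I$ for every bounded operator $E$ on that set. This is also the condition for exact correction of the erasure of that set~\cite{KL97}. A code is local-error-detecting if it detects errors on each single subsystem. Equivalently, all code states have the same reduced state $\rho_j$ on subsystem $j$. We may then replace $\set{H}_j$ by the support of $\rho_j$, which is a countable direct sum of finite-dimensional eigenspaces.

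The logical dimension of such a code is automatically finite. To see this, choose finite-rank projectors $\Pi_j$ with $\sum_j\tr\rho_j(I-\Pi_j)\leq1/2$, and let $\Pi=\bigotimes_j\Pi_j$. Then $V^\dagger\Pi V\geq I/2$, so $K$ is at most the rank of $\Pi$.

Let $\set{G}$ be the group of all $g\in\U(K)$ for which there are unitaries $U_j$ with
\begin{align}\label{eq:logical}
  (U_1\otimes\cdots\otimes U_n)V=Vg\;.
\end{align}
The code is called universal if $\set{G}$ is dense in $\U(K)$. For several blocks, $V$ is the tensor product of their encodings and $\set{H}_j$ is the $j$th transversal part. If each block is local-error-detecting, then the product detects errors on each part.

Our replacement for the local dimension is the spectral tail. Let $\tau_j(N)$ be the sum of all but the $N$ largest eigenvalues of $\rho_j$, counted with multiplicity, and put
\begin{align*}
  \tau(N)=\sum_{j=1}^n\tau_j(N)\;.
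\end{align*}
This function always tends to zero. It vanishes for large $N$ precisely when the code fits in finite-dimensional subsystems.

\begin{lem}\label{lem:lift}
For a local-error-detecting code, $\set{G}$ is compact, and every $U_j$ in Eq.~\eqref{eq:logical} commutes with $\rho_j$.

(a) If $\set{G}$ is infinite modulo phases, then there are a non-scalar Hermitian $T$ and strongly continuous one-parameter groups $U_j(\theta)$ satisfying Eq.~\eqref{eq:logical} with $g=\e^{\i\theta T}$.

(b) If the code is universal, then $\set{G}=\U(K)$, and there are strongly continuous representations $U_j(g)$ of $\SU(K)$ satisfying Eq.~\eqref{eq:logical}.
\end{lem}

\begin{proof}
A logical operator takes code states to code states, so $U_j\rho_jU_j^\dagger=\rho_j$. List the eigenspaces of all the $\rho_j$ as $E_1,E_2,\dots$. The solutions $(g,U_1,\dots,U_n)$ of Eq.~\eqref{eq:logical} form a subgroup $\Gamma$ of the compact group $\U(K)\times\prod_m\U(E_m)$. It is closed, because the product topology is the strong operator topology on block-diagonal unitaries.

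Let $\Gamma_m$ be the projection of $\Gamma$ to $\U(K)\times\U(E_1)\times\cdots\times\U(E_m)$. Each $\Gamma_m$ is a compact Lie group, and $\Gamma_0=\set{G}$. The surjections $\Gamma_{m+1}\to\Gamma_m$ induce surjections $\liealg{g}_{m+1}\to\liealg{g}_m$ of Lie algebras. Since $\Gamma$ is closed, every compatible sequence of elements of the $\Gamma_m$ defines an element of $\Gamma$.

In case (a), $\liealg{g}_0$ contains a non-scalar element. Lift it successively to $\liealg{g}_1,\liealg{g}_2,\dots$ and exponentiate.

In case (b), $\set{G}$ is closed and dense, so it equals $\U(K)$. With respect to an invariant inner product, the orthogonal complement of the kernel of $\liealg{g}_m\to\liealg{u}(K)$ is an ideal. Its commutator subalgebra $\liealg{s}_m$ is an ideal of $\liealg{g}_m$ that maps isomorphically onto $\liealg{su}(K)$. There is only one such ideal, since distinct simple ideals commute and $\liealg{su}(K)$ is not abelian. Hence $\liealg{s}_{m+1}$ maps onto $\liealg{s}_m$, and the inverse maps $\liealg{su}(K)\to\liealg{s}_m$ are compatible. As $\SU(K)$ is simply connected, they integrate to compatible homomorphisms $\SU(K)\to\Gamma_m$.
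\end{proof}

The next lemma is a truncated form of the usual argument about mean charge. Related truncations appear in Ref.~\cite{Faist20} and, for random variables, in Ref.~\cite{Puccetti19}.

\begin{lem}\label{lem:charge}
Let $\psi_0,\psi_1$ be unit vectors in a local-error-detecting code. On each subsystem let $\Pi_j$ be a projector, and let $A_j$ be a Hermitian operator that commutes with $\Pi_j$ and has $\|A_j\|\leq x$. Put $\Pi=\bigotimes_j\Pi_j$, $A=\sum_jA_j$, and $w_j=\tr\rho_j(I-\Pi_j)$. If $A\Pi\psi_b=a_b\Pi\psi_b$ with $|a_b|\leq1$ for $b=0,1$, then
\begin{align*}
  |a_0-a_1|\leq2(nx+1)\sum_jw_j\;.
\end{align*}
\end{lem}

\begin{proof}
The operator $A-a_b$ commutes with $\Pi$, annihilates $\Pi\psi_b$, and has norm at most $nx+1$. Therefore
\begin{align*}
  |\bra{\psi_b}A\ket{\psi_b}-a_b|
  &\leq(nx+1)\bra{\psi_b}(I-\Pi)\ket{\psi_b}\\
  &\leq(nx+1)\sum_jw_j\;.
\end{align*}
Since the $A_j$ are bounded, error detection makes $\bra{\psi_b}A\ket{\psi_b}$ independent of $b$.
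\end{proof}

We can now prove the unconditional result.

\begin{thm}\label{thm:blocks}
For two or more nontrivial local-error-detecting code blocks, on subsystems of any dimension, the transversal logical unitary operators are not universal.
\end{thm}

\begin{proof}
Grouping all blocks but the first, write $V=V'\otimes V''$, with logical dimensions $K',K''\geq2$ and $K=K'K''$. The reduced state of part $j$ is $\rho_j=\rho_j'\otimes\rho_j''$. Suppose that $V$ is universal, so that $\set{G}=\U(K)$ by Lemma~\ref{lem:lift}.

The operator $Q=\bigotimes_j\rho_j$ is positive, injective, and trace class, and it commutes with every transversal logical operator. For $s\geq0$, define
\begin{align*}
  V_s=Q^sV/\|Q^sV\|\;.
\end{align*}
Then $V_s$ satisfies Eq.~\eqref{eq:logical} with the same $g$ and $U_j$ as $V$. In particular, $V_s^\dagger V_s$ commutes with $\U(K)$, so $V_s$ is an isometry. It depends continuously on $s$, and it is a tensor product over the two blocks because $Q$ is.

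Let $\mu$ be the largest eigenvalue of $Q$ whose eigenprojector $\Pi$ has $\Pi V\neq0$. By dominated convergence, $\mu^{-s}Q^sV\to\Pi V$ as $s\to\infty$. Thus $V_s$ converges in norm to an isometry $V_\infty\propto\Pi V$, which again satisfies Eq.~\eqref{eq:logical}. Since $\Pi$ has finite rank, the range of $V_\infty$ lies in $\bigotimes_jF_j$, where $F_j$ is a finite sum of eigenspaces of $\rho_j$. Each $U_j$ preserves $F_j$. Hence $V_\infty$ is a universal code on finite-dimensional parts.

We claim that $V_\infty$ still detects errors on each part. Fix $j$, let $\set{N}_s(X)$ be the partial trace of $V_sXV_s^\dagger$ over the other parts, and define
\begin{align*}
  B_s(X,Y)=\tr[\set{N}_s(X)\set{N}_s(Y)]\;.
\end{align*}
By Eq.~\eqref{eq:logical}, this bilinear form is invariant under conjugation of $X$ and $Y$ by $\U(K)$. Schur's lemma gives
\begin{align}\label{eq:form}
  B_s(X,Y)=a_s\tr X\tr Y+b_s\tr XY\;.
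\end{align}
The coefficients are continuous on $[0,\infty]$. Their sum is the purity of the reduced state of a code state, so $a_s+b_s>0$. Moreover, $b_s=0$ if and only if $\set{N}_s$ annihilates all traceless operators, that is, if and only if $V_s$ detects errors on part $j$. In particular, $b_0=0$.

Write $B_s[X]=B_s(X,X)$. Choose traceless Hermitian operators $X'$ and $X''$ on the two logical systems, with $\tr X'^2=K'$ and $\tr X''^2=K''$. For finite $s$, the form $B_s$ factorizes over the blocks, and so
\begin{align*}
  B_s[X'\otimes I]\,B_s[I\otimes X'']=B_s[X'\otimes X'']\,B_s[I\otimes I]\;.
\end{align*}
By Eq.~\eqref{eq:form}, this reads $(b_sK)^2=b_sK(a_sK^2+b_sK)$, or $a_sb_s=0$. The continuous function $b_s/(a_s+b_s)$ therefore takes only the values $0$ and $1$. It vanishes at $s=0$, so it vanishes everywhere, and $b_\infty=0$.

Thus $V_\infty$ is universal and local-error-detecting on finite-dimensional parts, contradicting Ref.~\cite{EK}.
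\end{proof}

For a single block, the answer depends on the spectral tail.

\begin{thm}\label{thm:tails}
Consider a local-error-detecting code with $n$ subsystems and logical dimension $K$.

(a) If $\set{G}$ is infinite modulo phases, then for every $N\geq1$,
\begin{align*}
  \tau(N)\geq\tfrac12(n+1)^{-1-nN/2}\;.
\end{align*}

(b) If the code is universal, then for every $N\geq1$,
\begin{align*}
  \tau(N)\geq\frac{1}{2n(K-1)(2N)^{1/(K-1)}}\;.
\end{align*}
\end{thm}

\begin{proof}
(a) Take $T$ and $U_j(\theta)$ from Lemma~\ref{lem:lift}(a). After rescaling $\theta$ and absorbing a phase into $U_1(\theta)$, we may assume that $T$ has $0$ and $1$ among its eigenvalues. Let $\psi_0$ and $\psi_1$ encode corresponding unit eigenvectors. Choose an eigenbasis $\ket{1},\ket{2},\dots$ of each $\rho_j$, in order of nonincreasing eigenvalue, such that $U_j(\theta)\ket{i}=\e^{\i\theta h_{j,i}}\ket{i}$. Then
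\begin{align}\label{eq:linear}
  \sum_jh_{j,i_j}=b\quad\text{whenever}\quad\langle i_1\cdots i_n|\psi_b\rangle\neq0\;.
\end{align}
Relations of this kind also govern diagonal gates in finite dimensions~\cite{Zhang25,Haruna26}.

Keep only those equations in which every $i_j\leq N$. They form a consistent linear system in at most $nN$ unknowns. Its augmented matrix has entries $0$ and $1$, with at most $n+1$ ones in each row. Choose a maximal nonsingular square submatrix of the coefficient matrix, and set the remaining unknowns to zero. By Cramer's rule and Hadamard's inequality, this yields a solution $h'$ with
\begin{align*}
  |h'_{j,i}|\leq x=(n+1)^{nN/2}\;.
\end{align*}
Apply Lemma~\ref{lem:charge} with $\Pi_j=\sum_{i\leq N}\ket{i}\bra{i}$ and $A_j=\sum_{i\leq N}h'_{j,i}\ket{i}\bra{i}$. The result is $1\leq2(nx+1)\tau(N)\leq2(n+1)x\,\tau(N)$.

(b) Take the representations from Lemma~\ref{lem:lift}(b). Each eigenspace of $\rho_j$ splits into irreducible representations, labeled by highest weights $\lambda_1\geq\cdots\geq\lambda_K$. As in Ref.~\cite{Faist20}, we use the fact that a large charge requires a large representation. Put $m=\lambda_1-\lambda_K$. In Weyl's dimension formula,
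\begin{align*}
  \dim\lambda=\prod_{i<l}\left(1+\frac{\lambda_i-\lambda_l}{l-i}\right),
\end{align*}
every factor is at least $1$, and the factor $(1,K)$ equals $1+m/(K-1)$. For each $1<i<K$, the product of the factors $(1,i)$ and $(i,K)$ is at least as large. Hence
\begin{align}\label{eq:dim}
  \dim\lambda\geq\left(1+\frac{m}{K-1}\right)^{K-1}.
\end{align}

Set $y=(K-1)(2N)^{1/(K-1)}$ and $x=y-(K-1)$. Let $\Pi_j$ project onto the representations with $m\leq x$. Let $A_j$ represent $T=\mathrm{diag}(1,-1,0,\dots,0)$ on the range of $\Pi_j$ and vanish on its complement. Every component of a weight lies between $\lambda_K$ and $\lambda_1$, so $\|A_j\|\leq x$. Applying Lemma~\ref{lem:charge} to the encoded eigenvectors of $T$ with eigenvalues $\pm1$ gives
\begin{align*}
  \sum_jw_j\geq\frac{1}{nx+1}\geq\frac{1}{ny}\;.
\end{align*}

By Eq.~\eqref{eq:dim}, every eigenvalue of $\rho_j$ on the range of $I-\Pi_j$ has multiplicity at least $2N$ there, and so is at most $w_j/(2N)$. The $N$ largest eigenvalues of $\rho_j$ therefore sum to at most $(1-w_j)+w_j/2$. Thus $\tau_j(N)\geq w_j/2$, and the bound follows.
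\end{proof}

In finite dimensions, $\tau(N)=0$ for large $N$, and we recover both conclusions of Ref.~\cite{EK}. More generally, the gate group is finite if the local spectra decay faster than every exponential. It is non-universal if $\tau(N)=o(N^{-1/(K-1)})$. We next show that neither condition can be relaxed to the corresponding borderline decay.

\begin{thm}\label{thm:codes}
There are local-error-detecting codes on three subsystems with the following properties.

(a) For $K=2$, every diagonal logical gate is transversal, and $\tau(3N)=3\cdot2^{-N}$.

(b) For any $K\geq2$, every logical gate is transversal, and $\tau(N)=O(N^{-1/(K-1)})$.
\end{thm}

\begin{proof}
(a) We use the two distributions of Ref.~\cite{Puccetti19} as squared amplitudes. On three oscillators, let
\begin{align*}
  \ket{\phi_0}&=\sum_{k\geq0}2^{-(k+1)/2}\ket{k,k,k}\;,\\
  \ket{\phi_1}&=\sum_{k\geq0}2^{-(k+2)/2}\big(\ket{k+1,0,k}+\ket{0,k+1,k}\big)\;.
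\end{align*}
Within either sum, distinct terms differ in at least two places. It follows that all six single-oscillator reduced states equal $\sum_k2^{-k-1}\ket{k}\bra{k}$.

Give each subsystem an additional qutrit. Take as code words $\phi_b\otimes\chi_b$, where $\chi_0$ and $\chi_1$ are orthonormal states of the three-qutrit erasure code~\cite{CGL99}. On one qutrit, $\ket{\chi_a}\bra{\chi_b}$ reduces to $\delta_{ab}I/3$. The code is therefore local-error-detecting, with $\tau_j(3N)=2^{-N}$.

Assign to $\ket{k}$ the charge $2^k$ on the first two oscillators and the charge $-2^{k+1}$ on the third. Every term of $\phi_b$ has total charge $b$, so these charges generate the logical gates $\mathrm{diag}(1,\e^{\i\theta})$.

(b) Let $S_m$ be the $m$th symmetric power of the defining representation $\set{L}$ of $\SU(K)$, and let $S_m^*$ be its dual. We build the code from covariant isometries
\begin{align*}
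  W:\set{L}\to R_1\otimes R_2\otimes R_3\;,
\end{align*}
that is, isometries that commute with the action of $\SU(K)$, where each $R_j$ is some $S_m$ or $S_m^*$.

Write $J_R(Y)$ for the generator in a representation $R$ that corresponds to a traceless matrix $Y$. By Schur's lemma,
\begin{align*}
  W^\dagger J_{R_j}(Y)W=q_jY\;,\qquad q_1+q_2+q_3=1\;.
\end{align*}
We call $q_j$ the share of $R_j$. For $m\geq1$, the adjoint representation occurs exactly once in $S_m\otimes S_m^*$. Hence, for traceless $X$, the partial trace of $WXW^\dagger$ onto $R_j$ is a multiple of $J_{R_j}(X)$. Pairing it with $J_{R_j}(Y)$ shows that it equals
\begin{align}\label{eq:leak}
  q_j\,\kappa(R_j)\,J_{R_j}(X)\;,
\end{align}
where the constant $\kappa(R_j)$ depends only on $R_j$. For $S_0$, both the share and the partial trace vanish. Error detection thus reduces to the cancellation of shares.

Shares can be computed from the quadratic Casimir eigenvalue
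\begin{align*}
  C_\lambda=\sum_i\lambda_i(\lambda_i+K+1-2i)-\frac1K\Big(\sum_i\lambda_i\Big)^2,
\end{align*}
which is the same for a representation and its dual. For an embedding $\set{L}\to R\otimes R'$ with $R$ and $R'$ irreducible, expanding the Casimir operator of $J_{R'}=J_{R\otimes R'}-J_R$ shows that the share of $R$ is
\begin{align}\label{eq:share}
  \frac12+\frac{C_R-C_{R'}}{2C_{\set{L}}}\;,\qquad C_{\set{L}}=\frac{K^2-1}{K}\;.
\end{align}

Let $m\geq2$ be even, and let $D_m$ have highest weight $(m-1,1,0,\dots,0)$. By Pieri's rule, $\set{L}\otimes S_{m-1}=S_m\oplus D_m$. Hence $\set{L}$ embeds in both $S_m\otimes S_{m-1}^*$ and $D_m\otimes S_{m-1}^*$. The same rule shows that $D_m$ occurs exactly once in $S_{m/2}\otimes S_{m/2}$. The exchange of these two factors therefore acts on $D_m$ as a sign, and they receive equal shares. We obtain covariant isometries
\begin{align*}
  A_m&:\set{L}\to S_m\otimes S_0\otimes S_{m-1}^*\;,\\
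  B_m&:\set{L}\to S_{m/2}\otimes S_{m/2}\otimes S_{m-1}^*\;.
\end{align*}
The Casimir eigenvalues satisfy
\begin{align*}
  C_{S_m}-C_{S_{m-1}}&=(K-1)(2m+K-1)/K\;,\\
  C_{S_m}-C_{D_m}&=2m\;.
\end{align*}
With $m_0=K(K-1)$, Eq.~\eqref{eq:share} then gives the shares
\begin{align*}
  A_m:&\quad\frac{m+K}{K+1}\;,\quad0\;,\quad\frac{1-m}{K+1}\;;\\
  B_m:&\quad\frac{m_0-m}{2(K^2-1)}\;,\quad\frac{m_0-m}{2(K^2-1)}\;,\quad\frac{m+K-1}{K^2-1}\;.
\end{align*}

Put $m_k=2^km_0$ for $k\geq0$. Define positive weights by $\beta_0=1$ and
\begin{align}
  \alpha_k&=\beta_k\,\frac{m_k+K-1}{(K-1)(m_k-1)}\;,\label{eq:alpha}\\
  \beta_{k+1}&=\alpha_k\,\frac{(K-1)(m_k+K)}{m_{k+1}-m_0}\;.\label{eq:beta}
\end{align}
Then $\beta_{k+1}/\beta_k=\frac12[1+O(2^{-k})]$, so $\alpha_k$ and $\beta_k$ are both $O(2^{-k})$. In particular, $Z=3\sum_k(\alpha_k+\beta_k)$ is finite.

Take each subsystem to be
\begin{align}\label{eq:site}
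  S_0\oplus S_{m_0/2}\oplus\bigoplus_{k\geq0}\big(S_{m_k}\oplus S_{m_k-1}^*\big)\;.
\end{align}
The listed summands are mutually orthogonal, even if two of them are equivalent representations. With $\sigma$ the cyclic shift of the subsystems, define
\begin{align*}
  V=\frac{1}{\sqrt Z}\sum_{r=0}^2\sum_{k\geq0}\sigma^r\big(\sqrt{\alpha_k}\,A_{m_k}+\sqrt{\beta_k}\,B_{m_k}\big)\;.
\end{align*}

Any two terms of this sum occupy different summands on at least two subsystems. If their values of $r$ differ, then their starred summands are in different places. If $r$ is the same and $k$ differs, then they differ in the starred summand and in at least one other. If $r$ and $k$ both agree, then they differ in both unstarred summands. It follows that $V$ is an isometry, and that all cross terms vanish when two subsystems are traced out. Since every term is covariant, $V$ satisfies Eq.~\eqref{eq:logical} for all $g\in\SU(K)$.

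By Eq.~\eqref{eq:leak}, it remains to check that the weighted shares on each summand of Eq.~\eqref{eq:site} add to zero. The sum over $r$ places each subsystem once in each of the three positions. On $S_{m_k-1}^*$, the total is
\begin{align*}
  \alpha_k\frac{1-m_k}{K+1}+\beta_k\frac{m_k+K-1}{K^2-1}=0
\end{align*}
by Eq.~\eqref{eq:alpha}. On $S_{m_k}$, the contributions come from $A_{m_k}$ and from two positions of $B_{m_{k+1}}$. They total
\begin{align*}
  \alpha_k\frac{m_k+K}{K+1}+\beta_{k+1}\frac{m_0-m_{k+1}}{K^2-1}=0
\end{align*}
by Eq.~\eqref{eq:beta}. The summand $S_{m_0/2}$ occurs only in $B_{m_0}$, where its share is zero, and $S_0$ always has share zero. Hence $V$ is local-error-detecting.

Finally, $\dim S_m=\binom{m+K-1}{K-1}$. The summands of Eq.~\eqref{eq:site} up to index $k$ therefore have total dimension $O(2^{k(K-1)})$, and they carry all but $O(2^{-k})$ of the weight of $\rho_j$. This gives $\tau(N)=O(N^{-1/(K-1)})$.
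\end{proof}

The matching exponents settle the question for bosonic codes of finite energy.

\begin{cor}\label{cor:modes}
A universal local-error-detecting code of logical dimension $K$, with $M$ bosonic modes per subsystem and finite mean photon number, exists if and only if $M\geq K$.
\end{cor}

\begin{proof}
The states of $M$ modes with at most $p$ photons span a space of dimension $N_p=\binom{p+M}{M}=\Theta(p^M)$. The probability that subsystem $j$ has more than $p$ photons is at least $\tau_j(N_p)$. The total mean photon number is therefore at least $\sum_{p\geq0}\tau(N_p)$. Equality holds if the eigenvectors of each $\rho_j$, in order of nonincreasing eigenvalue, are Fock states in order of nondecreasing photon number.

For a universal code, Theorem~\ref{thm:tails}(b) gives $\tau(N_p)=\Omega(p^{-M/(K-1)})$, so the sum diverges when $M\leq K-1$. When $M\geq K$, embed each subsystem of the code of Theorem~\ref{thm:codes}(b) in Fock space in the order just described. This preserves error detection and transversality, and the sum converges.
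\end{proof}

Thus no finite-energy code with single-mode subsystems is universal, whereas three pairs of modes suffice for an exact, universal encoded qubit.

The codes of Theorem~\ref{thm:codes} have distance two. To reach any distance, we begin with approximate covariant codes and cancel their errors one after another. The approximate codes come from the reference-frame method of Refs.~\cite{Hayden21,Woods20,Yang22}, and we include a proof of the version that we need. Let $G=\SU(K)$, and let each subsystem be a countable direct sum of copies of $L^2(G)$, with $G$ acting by left translation. We call these copies slots.

\begin{lem}\label{lem:frame}
Let $\pi$ be a unitary representation of $G$ on a finite-dimensional space $\set{M}$, and let $\epsilon>0$. There are a covariant isometry $W$ from $\set{M}$ into finitely many slots of $2t+1$ subsystems, and states $\sigma_T$ for all sets $T$ of at most $t$ of these subsystems, with the following property. For any system $A$ and any vector $\xi$ of $A$ and $\set{M}$, the reduced operator of $(I\otimes W)\xi$ on $AT$ is within $\epsilon\|\xi\|^2$ of $\xi_A\otimes\sigma_T$ in trace norm. Here $\xi_A$ is the reduced operator of $\xi$ on $A$.
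\end{lem}

\begin{proof}
For a sufficiently large prime $q$, the polynomial codes of Ref.~\cite{CGL99} give an isometry $F:\set{M}\to(\mathbb{C}^q)^{\otimes(2t+1)}$ that detects errors on any $t$ factors. Let $f\in L^2(G^{2t+1})$ be the normalized indicator function of the set on which $\|\pi(g_i)-\pi(g_l)\|\leq\epsilon/2$ for all $i$ and $l$. This set has positive measure and is invariant under simultaneous left translation. Identify $L^2(G)\otimes\mathbb{C}^q$ with $q$ slots, and define
\begin{align*}
  (W_iv)(g_1,\dots,g_{2t+1})=f(g_1,\dots,g_{2t+1})\,F\pi(g_i)^{-1}v\;.
\end{align*}
Each $W_i$ is a covariant isometry, and $\|W_i-W_l\|\leq\epsilon/2$.

Given $T$, choose $i\notin T$. Once the group coordinates outside $T$ are fixed, $W_iv$ is the tensor product of a vector independent of $v$ with the code word $F\pi(g_i)^{-1}v$. Integrating over those coordinates shows that $W_i$ detects errors on $T$ exactly. For $W_i$, the reduced operator is therefore exactly $\xi_A\otimes\sigma_T$, for some state $\sigma_T$. Replacing $W_i$ by $W=W_1$ changes it by at most $\epsilon\|\xi\|^2$.
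\end{proof}

\begin{thm}\label{thm:distance}
For every $K\geq2$ and $t\geq1$, there is a code of logical dimension $K$ on $n=3t+1$ subsystems that detects errors on any $t$ subsystems and implements every logical gate transversally.
\end{thm}

\begin{proof}
Let $R$ be a reference system carrying $\set{L}^*$. By Schur's lemma, a nonzero invariant vector $\Phi$ of $R$ and the $n$ subsystems corresponds to a multiple of a covariant isometry. For a set $T$ of subsystems, let $\Phi_{RT}$ be the reduced operator of $\ket{\Phi}\bra{\Phi}$ on $RT$, and define
\begin{align*}
  \ell_T(\Phi)=\Delta(\Phi_{RT})\;,\qquad\Delta(X)=X-\frac{I_R}{K}\otimes\tr_RX\;.
\end{align*}
The isometry detects errors on $T$ if and only if $\ell_T(\Phi)=0$. The map $\Delta$ is idempotent, commutes with partial traces over subsystems, and increases trace norms by at most a factor of two.

Suppose that $\Phi$ is invariant and occupies finitely many slots. Fix a set $S$ of $t$ subsystems and $\delta>0$. We construct an invariant vector $\Phi'$, orthogonal to $\Phi$ and occupying finitely many slots, such that
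\begin{align}
  \|\Phi'\|^2&\leq K^2\|\ell_S(\Phi)\|_1\;,\label{eq:cost}\\
  \|\ell_S(\Phi+\Phi')\|_1&\leq\delta\;,\label{eq:fix}\\
  \|\ell_T(\Phi+\Phi')\|_1&\leq2\|\ell_T(\Phi)\|_1+\delta\label{eq:spill}
\end{align}
for every set $T$ of $t$ subsystems.

Write $\ell=\ell_S(\Phi)$, let $\ell_+$ be its positive part, and put
\begin{align*}
  \omega=-\ell+K\,I_R\otimes\tr_R\ell_+\;.
\end{align*}
Averaging over the $K^2$ generalized Pauli operators on $R$ shows that $\ell_+\leq K\,I_R\otimes\tr_R\ell_+$. Hence $\omega\geq0$. In addition, $\omega$ is invariant, $\Delta(\omega)=-\ell$, and $\tr\omega\leq K^2\|\ell\|_1$.

Truncate $\omega$ to finitely many of its eigenspaces. The truncation has an invariant purification whose purifying system $\set{M}$ is the dual of its support. Using Lemma~\ref{lem:frame}, encode $\set{M}$ into unoccupied slots of the $2t+1$ subsystems outside $S$, and call the result $\Phi'$. Equation~\eqref{eq:cost} holds. If the truncation error and $\epsilon$ are small enough, then
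\begin{align*}
  \big\|\ell_T(\Phi')+\ell_{S\cap T}(\Phi)\otimes\sigma_{T\setminus S}\big\|_1\leq\delta
\end{align*}
for every $T$. Some subsystem lies outside $S\cup T$, and there $\Phi$ and $\Phi'$ occupy different slots. They are therefore orthogonal, and $\ell_T(\Phi+\Phi')=\ell_T(\Phi)+\ell_T(\Phi')$. Taking $T=S$ gives Eq.~\eqref{eq:fix}. Since $\|\ell_{S\cap T}(\Phi)\|_1\leq\|\ell_T(\Phi)\|_1$, Eq.~\eqref{eq:spill} also follows.

Now start from the vector that places $\set{L}$ in a slot of the first subsystem and the constant function in a slot of each of the others. In round $k=1,2,\dots$, perform the step above once for each of the $B=\binom{n}{t}$ sets $S$, with $\delta=4^{-k}$. By Eqs.~\eqref{eq:fix} and~\eqref{eq:spill}, every $\|\ell_T\|_1$ is at most $2^B4^{-k}$ at the end of round $k$, and it remains $O(4^{-k})$ throughout round $k+1$. By Eq.~\eqref{eq:cost}, the $B$ vectors added in that round have norm $O(2^{-k})$.

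The sequence of vectors therefore converges in norm. Its limit is invariant, and it is nonzero because no step decreases the norm. By continuity, every $\ell_T$ vanishes in the limit.
\end{proof}

These results show where the finite-dimensional argument breaks down. In the code of Theorem~\ref{thm:codes}(a), the mean charge of the first oscillator is $\sum_k2^{-k-1}2^k=\infty$, although its mean photon number is one. Every bounded local observable is blind to the logical state, but the local generators have no means to add up. Neither normalizability nor finite energy rules this out.

The constructions do not by themselves provide a fault-tolerant architecture. Their exactness relies on infinitely many scales, and their gates are generated by unbounded operators whose precise control would be demanding. Theorem~\ref{thm:blocks} imposes a more basic limit. All single-qudit gates together with any entangling two-qudit gate are universal~\cite{Brylinski02}. Two copies of a universal code can therefore have no transversal entangling gate at all. One block may hold many logical qubits, but by Corollary~\ref{cor:modes}, universality on $k$ of them at finite energy requires $2^k$ modes per subsystem.

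Several quantitative questions remain. We have not determined the best exponential rate in Theorem~\ref{thm:tails}(a) or the best constant in Theorem~\ref{thm:tails}(b). Our proof of Theorem~\ref{thm:distance} gives no estimate of the spectral tail, so we do not know whether the exponent $1/(K-1)$ is attainable at every distance. We also do not know whether its $3t+1$ subsystems can be reduced to the no-cloning minimum of $2t+1$ when $t>1$.

In conclusion, we have extended the Eastin--Knill theorem to normalizable codes on subsystems of arbitrary dimension. On two or more blocks, non-universality needs no further hypothesis. On a single block, it holds whenever the local spectral tails are $o(N^{-1/(K-1)})$, and explicit codes show that it can fail at exactly this rate. Exact error correction, normalizable code states, finite energy, and universal transversal gates are thus compatible within one block, while transversal universality across blocks remains impossible.

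\end{document}
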